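\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\slie}{\mathfrak{sl}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Hypercomplex structures and $\SL(3,\R)$]{A short proof that $\SL(3,\R)$ has no left-invariant hypercomplex structure}
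\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C15, 53C26, 22E60.}
\keywords{Hypercomplex structure, Koszul form, centralizer, special linear group.}

\begin{document}

\begin{abstract}
Andrada, Garrone and Tolcachier proved that $\SL(3,\R)$ carries no left-invariant hypercomplex structure, by correcting Sasaki's classification of its left-invariant complex structures and solving the integrability equations in each case. We give a short proof which needs neither the classification nor those equations. A trace attaches to any hypercomplex structure on $\slie(3,\R)$ a matrix whose centralizer is a quaternionic subspace. This matrix is non-zero because $b_4(\SU(3))=0$, and its Jordan form then produces a real line invariant under a complex structure.
\end{abstract}

\maketitle

\section{Introduction}

A hypercomplex structure on a manifold consists of three integrable complex structures which multiply like the quaternions $i,j,k$. When the manifold is a Lie group and the structures are left-invariant, their existence is a question about the Lie algebra.

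In dimension $4$ this question was settled by Barberis \cite{Bar}. Compact groups supply many examples in higher dimensions, by work of Spindel, Sevrin, Troost and Van Proeyen \cite{SSTV} and of Joyce \cite{Joyce}; the smallest simple one is the $8$-dimensional group $\SU(3)$. The split group $\SL(3,\R)$ has the same complexified Lie algebra, and it has left-invariant complex structures \cite{Sasaki} as well as left-invariant complex product structures \cite{IT}.

Nevertheless, Andrada, Garrone and Tolcachier showed in \cite[Theorem 3.4]{AGT} that $\SL(3,\R)$ has no left-invariant hypercomplex structure. They first correct Sasaki's classification \cite{Sasaki}, which leaves one family of complex structures, depending on a complex parameter, and one further structure. For each of these they write a second, anticommuting, complex structure in terms of $16$ complex unknowns and derive a contradiction from the components of its Nijenhuis tensor, checking the calculations by computer. We know of no other proof. (The second part of \cite{AGT}, on $\SL(2n+1,\C)$, is independent of this theorem and is not considered here.)

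The aim of this note is to prove the same theorem directly (see Theorem \ref{thm:main}). We show that the linear form $\theta(x)=\tr(J_\alpha\circ\ad(J_\alpha x))$ is independent of $\alpha$, and that the $2$-form $\theta([x,y])$ is invariant under every $J_\alpha$ (Lemmas \ref{lem:type} and \ref{lem:indep}). On $\slie(3,\R)$ we have $\theta(x)=\tr(ax)$ for a matrix $a$, which cannot be zero (Proposition \ref{prop:nonzero}). The kernel of the $2$-form is the centralizer of $a$, which must therefore be the quaternionic line through $a$. This is ruled out by the parity of the dimension of one eigenspace. Apart from linear algebra and Stokes' theorem, we use two classical facts: the integrability of the whole sphere of complex structures determined by a hypercomplex structure, and the vanishing of $H^4(\SU(3))$.

Several ingredients are known, although we prove them here. The form $\theta$ is a variant of the Koszul form \cite{Koszul}. Its relation with closed $(n,0)$-forms is in \cite[Section 3]{AT}, and the Stokes argument showing that such a form gives a non-zero cohomology class is in \cite[Proposition 2.5]{FOU} and \cite[Section 2]{AT}. Lemmas \ref{lem:type} and \ref{lem:indep} are Lie algebra versions of known properties of the Obata connection, whose Ricci form is a multiple of $d\theta$; see \cite[Lemma 5.1]{BFoGV} and \cite[Theorem 6.1]{AT}. The kernel of that form is studied in \cite[Section 4]{BFiGV} under the name of Ricci foliation. Finally, our last step replaces an appeal to the classification in \cite{Bar}, and borrows from there the idea of applying the complex structures to a central element. The contribution of this note is to combine these tools: we pass to the compact real form to get $\theta\neq0$, and then recognize the Ricci foliation as a centralizer.

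\section{Preliminaries}\label{sec:prelim}

\subsection{Complex structures}

Left-invariant complex structures on a Lie group with Lie algebra $\g$ correspond to \emph{complex structures on $\g$}, that is, to endomorphisms $J$ with $J^2=-\Id$ such that
\begin{equation}\label{eq:N}
[x,y]+J[Jx,y]+J[x,Jy]-[Jx,Jy]=0\qquad\text{for all } x,y\in\g.
\end{equation}
We extend all linear maps and forms $\C$-linearly to $\g^\C$. Condition \eqref{eq:N} says that the $(-i)$-eigenspace $\m=\{x+iJx:x\in\g\}$ of $J$ is a subalgebra of $\g^\C$. Note that $\g^\C=\m\oplus\overline{\m}$. For $x\in\g$ and $u\in\m$ we put
\[
\theta_J(x)=\tr\bigl(J\circ\ad(Jx)\bigr),\qquad
\chi(u)=\tr\bigl(\ad u\colon \g^\C/\m\to\g^\C/\m\bigr).
\]
Recall that $\g$ is \emph{unimodular} if $\tr\ad x=0$ for all $x\in\g$. This holds for $\slie(3,\R)$, which is spanned by commutators.

\begin{lemma}\label{lem:type}
If $J$ is a complex structure on a unimodular Lie algebra $\g$, then $\theta_J|_\m=2\chi$ and
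\[
\theta_J([Jx,Jy])=\theta_J([x,y])\qquad\text{for all } x,y\in\g.
\]
\end{lemma}

\begin{proof}
Let $u\in\m$. Both $J$ and $\ad u$ preserve $\m$. On $\g^\C/\m$ the operator $J$ is multiplication by $i$ and $\ad u$ has trace $\chi(u)$. On $\m$ the operator $J$ is multiplication by $-i$ and, by unimodularity, $\ad u$ has trace $-\chi(u)$. Hence $\tr(J\circ\ad u)=2i\chi(u)$, and $Ju=-iu$ gives $\theta_J(u)=2\chi(u)$.

Since $\chi$ is the trace of a representation of $\m$, it vanishes on $[\m,\m]$. Thus $\theta_J([x+iJx,\,y+iJy])=0$, and the real part of this equation is the second claim.
\end{proof}

\subsection{Hypercomplex structures}

Left-invariant hypercomplex structures correspond in the same way to \emph{hypercomplex structures on $\g$}, that is, to triples $\{J_1,J_2,J_3\}$ of complex structures on $\g$ with $J_1J_2=-J_2J_1=J_3$. Such a triple makes $\g$ a vector space over the quaternions $\HH$. Moreover, every element of the sphere
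\[
\mathcal S=\{t_1J_1+t_2J_2+t_3J_3 : t_\alpha\in\R,\ t_1^2+t_2^2+t_3^2=1\}
\]
is a complex structure on $\g$. Indeed, by Obata's theorem \cite{Ob} a hypercomplex manifold has a torsion-free connection for which $J_1,J_2,J_3$ are parallel. Each $J\in\mathcal S$ is then parallel too, so its Nijenhuis tensor vanishes, which is \eqref{eq:N}.

\begin{lemma}\label{lem:indep}
Every hypercomplex structure on a Lie algebra satisfies $\theta_{J_1}=\theta_{J_2}=\theta_{J_3}$.
\end{lemma}

\begin{proof}
As an identity between operators acting on $y$, equation \eqref{eq:N} for $J_1$ reads
\[
\ad x+J_1(\ad x)J_1=\ad(J_1x)\,J_1-J_1\ad(J_1x).
\]
Multiply on the left by $J_2$ and take traces. Since $J_1J_2J_1=J_2$ and $J_1J_2-J_2J_1=2J_3$, we obtain
\[
2\tr(J_2\circ\ad x)=2\tr\bigl(J_3\circ\ad(J_1x)\bigr).
\]
Replacing $x$ by $J_2x$ gives $\theta_{J_2}=\theta_{J_3}$. The remaining equality follows by permuting the indices cyclically.
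\end{proof}

\section{Non-existence of left-invariant hypercomplex structures on \texorpdfstring{$\SL(3,\R)$}{SL(3,R)}}\label{sec:main}

From now on $\g=\slie(3,\R)$. We establish one fact about its complex structures and one about its centralizers, and then deduce the theorem.

\subsection{Non-vanishing of the form \texorpdfstring{$\theta_J$}{theta}}

The group $\SU(3)$ is a bundle over $S^5$ with fibre $\SU(2)\cong S^3$. Its Gysin sequence \cite[\S14]{BT} contains the exact piece $H^4(S^5)\to H^4(\SU(3))\to H^1(S^5)$, so every closed $4$-form on $\SU(3)$ is exact.

\begin{proposition}\label{prop:nonzero}
For every complex structure $J$ on $\slie(3,\R)$ we have $\theta_J\neq0$.
\end{proposition}

\begin{proof}
Suppose that $\theta_J=0$, so that $\chi=0$ by Lemma \ref{lem:type}. Let $\Omega$ be the pull-back to $\g^\C$ of a non-zero $4$-form on the $4$-dimensional space $\g^\C/\m$, and let $d$ be the Chevalley--Eilenberg differential. For $u\in\m$ we have $\iota_u\Omega=0$, so Cartan's formula gives
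\[
\iota_u\,d\Omega=\mathcal L_u\Omega=-\chi(u)\,\Omega=0.
\]
Therefore $d\Omega$ descends to a $5$-form on $\g^\C/\m$, and so it is zero. The conjugate $\Omega'$ of $\Omega$ with respect to the real form $\g$ is also closed, and $\Omega\wedge\Omega'\neq0$ because $\g^\C=\m\oplus\overline\m$.

Now $\g^\C=\slie(3,\C)$ is also the complexification of $\su(3)$. Hence we may regard $\Omega$ and $\Omega'$ as closed, left-invariant, complex-valued $4$-forms on $\SU(3)$, whose product is a non-zero constant multiple of the volume form. Writing $\Omega=d\eta$ and applying Stokes' theorem, we reach the contradiction
\[
0\neq\int_{\SU(3)}\Omega\wedge\Omega'=\int_{\SU(3)}d(\eta\wedge\Omega')=0.\qedhere
\]
\end{proof}

\subsection{Centralizers of dimension four}

We write $E_{jk}$ for the matrix units and $\z(a)=\{x\in\g:[a,x]=0\}$ for the centralizer of $a\in\g$.

\begin{lemma}\label{lem:line}
If $a\in\slie(3,\R)$ and $\dim\z(a)=4$, then there is $h\in\z(a)$ such that
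\[
\ell=\{y\in\z(a):[h,y]=3y\}
\]
has real dimension $1$.
\end{lemma}

\begin{proof}
If the minimal polynomial of $a$ had degree $3$, then only the polynomials in $a$ would commute with $a$, and $\z(a)$ would have dimension $2$. As $a$ is non-zero and traceless, it is not scalar, so the degree is $2$. This polynomial splits over $\R$, since a real $3\times3$ matrix has a real eigenvalue. By the Jordan form, after conjugation in $\GL(3,\R)$ we may assume that
\[
a=\diag(\lambda,\lambda,-2\lambda)\ \text{ with }\lambda\neq0,\qquad\text{or}\qquad a=E_{13}.
\]
In both cases $h=\diag(1,-2,1)$ commutes with $a$. The eigenspace of $\ad h$ in $\g$ for the eigenvalue $3$ is spanned by $E_{12}$ and $E_{32}$. We have $[a,E_{12}]=0$, whereas $[a,E_{32}]$ equals $-3\lambda E_{32}$ in the first case and $E_{12}$ in the second. Thus $\ell=\R E_{12}$.
\end{proof}

\subsection{The non-existence theorem}

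\begin{theorem}\label{thm:main}
There is no left-invariant hypercomplex structure on $\SL(3,\R)$.
\end{theorem}

\begin{proof}
Suppose that $\{J_1,J_2,J_3\}$ is a hypercomplex structure on $\g$, and let $\theta$ be the common value of the forms $\theta_{J_\alpha}$ (Lemma \ref{lem:indep}). The pairing $\tr(xy)$ is non-degenerate on $\g$, so $\theta(x)=\tr(ax)$ for some $a\in\g$, and $a\neq0$ by Proposition \ref{prop:nonzero}. The kernel of the $2$-form
\[
\omega(x,y)=\theta([x,y])=\tr([a,x]\,y)
\]
is $\z(a)$. By Lemma \ref{lem:type}, each $J_\alpha$ preserves $\omega$, and hence its kernel. So $\z(a)$ is a quaternionic subspace of $\g\cong\HH^2$. It contains $a$, and it is proper because $\g$ has trivial center. Consequently $\dim\z(a)=4$ and
\[
\z(a)=\operatorname{span}_\R\{a,J_1a,J_2a,J_3a\}.
\]

Take $h$ and $\ell$ as in Lemma \ref{lem:line}. By the last equality, $h=ra+sJa$ for some $r,s\in\R$ and some $J\in\mathcal S$. If $y\in\z(a)$, then also $Jy\in\z(a)$, so $[a,y]=[a,Jy]=0$ and equation \eqref{eq:N} with $x=a$ reduces to $[Ja,Jy]=J[Ja,y]$. It follows that
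\[
[h,Jy]=J[h,y]\qquad\text{for all } y\in\z(a).
\]
Therefore $J$ preserves the real line $\ell$. This is impossible, since $J^2=-\Id$.
\end{proof}

\begin{remark}
The choice of real form matters only in Lemma \ref{lem:line}. For a hypercomplex structure on $\su(3)$, such as those of \cite{Joyce}, the same reasoning yields an element with a $4$-dimensional centralizer. That centralizer is isomorphic to $\mathfrak u(2)$, where no operator $\ad h$ has a non-zero real eigenvalue, and no contradiction arises.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGT} A. Andrada, A. Garrone, A. Tolcachier, \emph{Hypercomplex structures on special linear groups}, arXiv preprint, August 2024.

\bibitem{AT} A. Andrada, A. Tolcachier, \emph{On the canonical bundle of complex solvmanifolds and applications to hypercomplex geometry}, arXiv:2307.16673.

\bibitem{Bar} M. L. Barberis, \emph{Hypercomplex structures on four-dimensional Lie groups}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1043--1054.

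\bibitem{BT} R. Bott, L. W. Tu, \emph{Differential forms in algebraic topology}, Graduate Texts in Mathematics 82, Springer, 1982.

\bibitem{BFiGV} B. Brienza, A. Fino, G. Grantcharov, M. Verbitsky, \emph{On the structure of compact strong HKT manifolds}, arXiv:2505.06058.

\bibitem{BFoGV} B. Brienza, U. Fowdar, G. Gentili, L. Vezzoni, \emph{The holonomy of the Obata connection on Joyce hypercomplex manifolds}, arXiv:2509.07722.

\bibitem{FOU} A. Fino, A. Otal, L. Ugarte, \emph{Six dimensional solvmanifolds with holomorphically trivial canonical bundle}, arXiv:1401.0512.

\bibitem{IT} S. Ivanov, V. Tsanov, \emph{Complex product structures on some simple Lie groups}, arXiv:math/0405584.

\bibitem{Joyce} D. Joyce, \emph{Compact hypercomplex and quaternionic manifolds}, J. Differential Geom. \textbf{35} (1992), 743--761.

\bibitem{Koszul} J.-L. Koszul, \emph{Sur la forme hermitienne canonique des espaces homog\`enes complexes}, Canad. J. Math. \textbf{7} (1955), 562--576.

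\bibitem{Ob} M. Obata, \emph{Affine connections on manifolds with almost complex, quaternion or Hermitian structure}, Japan. J. Math. \textbf{26} (1956), 43--77.

\bibitem{Sasaki} T. Sasaki, \emph{Classification of invariant complex structures on $\SL(3,\R)$}, Kumamoto J. Sci. (Math.) \textbf{15} (1982), 59--72.

\bibitem{SSTV} Ph. Spindel, A. Sevrin, W. Troost, A. Van Proeyen, \emph{Extended supersymmetric $\sigma$-models on group manifolds. I. The complex structures}, Nuclear Phys. B \textbf{308} (1988), 662--698.

\end{thebibliography}

\end{document}
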